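\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\om}{\omega}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{center}
{\Large\bf LONG-TIME EXISTENCE AND A PRIORI ESTIMATES\\[4pt]
FOR THE COUPLED FLOW OF LI-YUAN-ZHANG}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The flow of Li, Yuan, and Zhang couples a K\"ahler metric $\om$ to a closed $(1,1)$-form $\alpha$. It is shown that, in every dimension and for all initial data, this flow stays smooth for as long as the class $[\om]$ stays K\"ahler, as had been conjectured. For the $\kappa$-LYZ flows of Fei, Guo, and Phong, with any $\kappa>0$, a bound on any one of $\om$, $\tr_\om\alpha$, or the scalar curvature rules out an earlier singularity. The time-independent estimates of these authors are shown to hold with no assumption on $\alpha$ or on $\kappa$, and for $\kappa=1$ they follow already from $C^0$ estimates for the potentials. Applications to convergence are given.
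\end{abstract}

\section{Introduction}

Let $X$ be a compact connected K\"ahler manifold of complex dimension $n$. This paper is concerned with the regularity of the system
\begin{align}
\p_t\om&=-\Ric(\om)+\lambda\om+\alpha,\label{flow1}\\
\p_t\alpha&=-\kappa\,\bar\p\bar\p^\dagger_\om\alpha=\kappa\,\ddb\,\tr_\om\alpha,\label{flow2}
\end{align}
for a K\"ahler metric $\om=\om_t$ and a closed real $(1,1)$-form $\alpha=\alpha_t$, where $\lambda\in\mathbb R$ and $\kappa>0$. At a stationary point, $\om$ has constant scalar curvature and $\alpha$ is harmonic. The case $\kappa=1$, $\lambda=-1$ was proposed by Li, Yuan, and Zhang \cite{LYZ} as a second order substitute for the Calabi flow. The general case, called the $\kappa$-LYZ flow, is due to Fei, Guo, and Phong \cite{FGP}.

\medskip
The class $[\om_t]$ obeys an ordinary differential equation, and the flow cannot survive the time $T_0\le\infty$ at which this class leaves the K\"ahler cone. For the K\"ahler-Ricci flow, which is the case $\alpha=0$, this is the only obstruction \cite{TZ}. Li, Yuan, and Zhang conjectured the same for their flow. They also made the weaker conjecture that, in a fixed class, it continues as long as the scalar curvature $R$ and the trace $\tau=\tr_\om\alpha$ are both bounded. Both are listed as conjectures in the recent survey \cite[Conjectures 3.3 and 3.5]{LL}.

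\medskip
Our main result proves both conjectures: for $\kappa=1$ and arbitrary $\lambda$, $\om_0$, $\alpha_0$, the maximal existence time is $T_0$ (Theorem \ref{thm1}). For every other $\kappa$, the same conclusion holds on Riemann surfaces, and it holds in all dimensions if just one of $R$, $\tau$, $\tr_{\om_0}\om$, $\tr_\om\om_0$ is bounded. We also obtain estimates independent of time. The main theorem of \cite{FGP} bounds all derivatives of $\om$ and $\alpha$, in a fixed class, under three hypotheses: $\kappa\neq1$, the metrics are uniformly equivalent, and $\alpha$ is uniformly bounded. We show that the first and the third can be dropped. For $\kappa=1$ the second can in turn be replaced by $C^0$ bounds for the potentials, and if $\lambda\le0$ the potential of $\alpha$ alone is enough (Theorem \ref{thm2}). As applications, the flow converges for every $\kappa$ on Riemann surfaces of positive genus when $\alpha_0>0$ (Theorem \ref{thm3}), and for $\kappa=1$ it converges from arbitrary data in the K\"ahler-Einstein settings of Theorem \ref{thm4}. Two questions are not settled here: unconditional existence when $\kappa\ne1$ and $n\ge2$, and convergence in a general class containing a metric of constant scalar curvature.

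\medskip
We now compare these statements with earlier work. The known extension criteria require bounds on two full tensors, namely $\Ric$ and $\alpha$ in \cite{LYZ,LY}, or $\om^{\pm1}$ and $\alpha$ in \cite{FGP}. For a continuity method modeled on the flow, higher order estimates under a bound on the metrics are due to Shen and Smith \cite{SS}. Among the other flows for constant scalar curvature, a finite-time singularity of the Calabi flow has been announced in \cite{OA}. For the pseudo-Calabi flow there are perturbative estimates \cite{CT} and long-time existence in the toric case \cite{TZh}. Our key estimate, Proposition \ref{key}, is a parabolic counterpart of the elliptic estimates of Chen and Cheng \cite{CC}. From \cite{CC} we take the weight in the gradient estimate, and from \cite{CH,CC} the idea of integrating by parts in the Aubin-Yau inequality. We also use auxiliary Monge-Amp\`ere equations in the manner of \cite{GPT,GPSS}, and the entropy of the conjugate heat kernel, which goes back to Nash and Perelman \cite{N,P}. What appears to be new is the way the estimate closes: the logarithm of the metric is bounded by a sublinear function of its own supremum.

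\section{Estimates for $\om$ and $\alpha$}

We first fix the notation. Let $\om_0$ be a K\"ahler metric and $\alpha_0$ a smooth closed real $(1,1)$-form. The flow has a unique smooth solution on a maximal interval $[0,T)$ \cite{LYZ,LY}, along which $[\alpha_t]=[\alpha_0]$ and
\[
[\om_t]=\Omega_t:=[\om_0]+\Big(\int_0^te^{\lambda s}ds\Big)\big(-2\pi c_1(X)+\lambda[\om_0]+[\alpha_0]\big).
\]
Thus $T\le T_0:=\sup\{t>0:\Omega_t\text{ is K\"ahler}\}$. The class is constant, and $T_0=\infty$, if
\begin{equation}\label{nec}
-2\pi c_1(X)+\lambda[\om_0]+[\alpha_0]=0.
\end{equation}
All integrals over $X$ are divided by the volume of $\om_0$, so that $\int_X\om_0^n=1$. We set
\[
f=\log\frac{\om^n}{\om_0^n},\qquad \Theta=1+\tr_\om\om_0,\qquad \Delta=\tr_\om\ddb,\qquad \Box=\p_t-\Delta,
\]
and $\ip{\na v}{\na v'}={\rm Re}\,g^{i\bar j}v_iv'_{\bar j}$. Norms refer to $\om$ unless otherwise indicated, and $O(\Theta)$ denotes a quantity bounded in absolute value by $C\Theta$.

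Given a finite $T_1<T_0$, interpolating between $\om_0$ and a K\"ahler form in $\Omega_{T_1}$ gives a smooth family of K\"ahler forms $\hat\om_t\in\Omega_t$, $0\le t\le T_1$. Choose a smooth function $h$ with $\ddb h=-\p_t\hat\om_t-\Ric(\om_0)+\lambda\hat\om_t+\alpha_0$. Under \eqref{nec} we take $\hat\om_t=\om_0$ and $h$ independent of $t$, for all $t\geq0$. As in \cite{LYZ,FGP}, we then have $\om=\hat\om_t+\ddb\varphi$ and $\alpha=\alpha_0-\ddb F$, where $\varphi_0=F_0=0$ and
\begin{align}
\dot\varphi&=f+\lambda\varphi-F+h,\label{phi}\\
\dot F&=\kappa(\Delta F-\tr_\om\alpha_0+b),\qquad b=n\int_X\alpha_0\wedge\om_0^{n-1}.\label{F}
\end{align}
Under \eqref{nec}, we denote Aubin's functional by $I(\varphi)=\int_X\varphi\,(\om_0^n-\om^n)$. It satisfies $I(\varphi)\le\osc_X\varphi$. This section is devoted to the following two theorems.

\begin{theorem}\label{thm1}
Let $\lambda$, $\om_0$, and $\alpha_0$ be arbitrary.

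{\rm(a)} If $\kappa=1$, or if $n=1$, then $T=T_0$. In particular the flow exists for all time under \eqref{nec}.

{\rm(b)} If $\kappa\neq1$ and $T<T_0$, then $f$ is bounded on $X\times[0,T)$, while each of the four functions $R$, $\tau$, $\tr_{\om_0}\om$, $\tr_\om\om_0$ is unbounded there.
\end{theorem}

\begin{theorem}\label{thm2}
Let $\kappa>0$, assume \eqref{nec}, and suppose that one of the following holds on $[0,T)$ for some constant $K$:

{\rm(i)} $K^{-1}\om_0\le\om_t\le K\om_0$;

{\rm(ii)} $\osc_XF_t\le K$, with also $I(\varphi_t)\le K$ if $\lambda>0$, and
\begin{equation}\label{alt}
\kappa=1,\quad\text{or}\quad n=1,\quad\text{or}\quad|\tau|\le K,\quad\text{or}\quad|R|\le K.
\end{equation}
Then $T=\infty$, and there are constants $C_k$, depending only on $k,K,\kappa,\lambda$ and the initial data, such that for all $t\ge0$
\begin{equation}\label{all}
\om_t\ge C_0^{-1}\om_0,\qquad\|\om_t\|_{C^k(X,\om_0)}+\|\alpha_t\|_{C^k(X,\om_0)}\le C_k.
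\end{equation}
\end{theorem}

Conversely, \eqref{all} implies both (i) and (ii). The heart of both theorems is an estimate for a K\"ahler-Ricci flow twisted by a bounded approximate solution of the heat equation.

\begin{proposition}\label{key}
Let $\om_t$, $0\le t<T\le\infty$, be a smooth family of K\"ahler metrics with
\begin{equation}\label{tw}
\p_t\om=-\Ric(\om)+\lambda\om+\theta-\ddb G,
\end{equation}
where $\theta$ is a fixed smooth closed real $(1,1)$-form and $G$ is a smooth function satisfying
\begin{equation}\label{HG}
|G|\le K,\qquad|\Box G|\le K\Theta.
\end{equation}
Suppose that there is a smooth function $u$ with
\begin{equation}\label{Hu}
|u|\le K,\qquad\dot u\ge f-K,\qquad K^{-1}\om_0\le\om-\ddb u\le K\om_0.
\end{equation}
Fix $0<\delta<\min(1,T)$. Then $C^{-1}\om_0\le\om_t\le C\om_0$ on $[0,T)$, where $C$ depends only on $K,\lambda,\theta,\om_0,\delta$ and on an upper bound for $\Theta+\tr_{\om_0}\om+|\na G|$ on $X\times[0,\delta]$.
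\end{proposition}

The maximum principle does not give this, because the evolution of $\log\tr_{\om_0}\om$ contains the uncontrolled term $\ddb G$. We integrate against the conjugate heat kernel instead, and move one derivative from $G$ to the kernel. The Dirichlet energy of $G$ along the kernel is bounded, so the error is only the \emph{square root} of the total Fisher information of the kernel. This information is infinite, but it diverges only logarithmically at the pole. A crude gradient estimate allows us to cut off the pole at a time which is a negative power of the quantity being estimated.

In \S\S\ref{s1}--\ref{s3} we work under the hypotheses of Proposition \ref{key}. Constants $c,C$ depend only on the quantities listed there, and further dependence is shown by a subscript.

\subsection{The volume form and a logarithmic Sobolev inequality}\label{s1}

Taking the trace of \eqref{tw} and using $\Ric(\om)=\Ric(\om_0)-\ddb f$, we find
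\begin{equation}\label{boxf}
\Box f=-\Delta G+O(\Theta).
\end{equation}
By \eqref{Hu}, $-\Delta u\ge K^{-1}\tr_\om\om_0-n$. Since $\tr_\om\om_0\ge ne^{-f/n}$, any positive multiple of $\tr_\om\om_0$ dominates $2\max(-f,0)$ up to an additive constant. Hence, for each $d>0$,
\begin{equation}\label{barrier}
(\p_t-d\Delta)u\ge|f|+c_d\Theta-C_d,\qquad c_d>0.
\end{equation}

\begin{lemma}\label{Lq}
If $q>1$ or $q<0$, then $\int_Xe^{qf}\om_0^n\le C_q$ on $[0,T)$.
\end{lemma}

\begin{proof}
Let $d=q/(q-1)>0$ and $U=(q-1)(f-qG)-Au$. By \eqref{boxf} and \eqref{HG},
\[
\p_t(U+f)=q\Delta f-q^2\Delta G-A\dot u+O_q(\Theta)=d\Delta U-A(\p_t-d\Delta)u+O_q(\Theta).
\]
For $A=A_q$ large, \eqref{barrier} bounds this above by $d\Delta U+C_q-|f|$. As $\int_Xe^U\Delta U\,\om^n\le0$,
\[
\frac d{dt}\int_Xe^{U+f}\om_0^n\le\int_Xe^{U+f}(C_q-|f|)\,\om_0^n\le C_q'-\int_Xe^{U+f}\om_0^n.
\]
In the last step we used that $U+f-qf$ is bounded, so that $e^{U+f}$ is bounded on the set $\{|f|\le C_q+1\}$. Since $f=0$ at $t=0$, the lemma follows.
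\end{proof}

For a smooth positive probability measure $\mu=H\om_t^n=\rho\,\om_0^n$, we define the entropy and the Fisher information by
\[
S=\int_X\log\rho\,d\mu\ \ge0,\qquad D=\int_X|\na\log H|^2d\mu.
\]
By Jensen's inequality, every continuous function $v$ satisfies
\begin{equation}\label{gibbs}
\int_Xv\,d\mu\le S+\log\int_Xe^v\om_0^n.
\end{equation}
The next lemma is a weak form of the Sobolev inequalities of \cite{GPSS}. It has a short direct proof.

\begin{lemma}\label{LS}
For every such $\mu$ and every $t$, we have $S\le4n\log(1+D)+C$.
\end{lemma}

\begin{proof}
By Yau's theorem \cite{Y} there is a K\"ahler metric $\om_\psi=\om_0+\ddb\psi$ with $\sup\psi=0$ and $\om_\psi^n=a(1+\rho^{1/2})\om_0^n$, for a constant $a\in[\frac12,1]$. This density has $L^2(\om_0^n)$ norm at most $2$, so $|\psi|\le C$ by Ko{\l}odziej's estimate \cite{K}. The bounded function $\chi=K^{-1}\psi-u$ satisfies $\om+\ddb\chi\ge K^{-1}\om_\psi$. By the arithmetic-geometric mean inequality,
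\begin{equation}\label{amgm}
n+\Delta\chi\ge c\,(\rho^{1/2}e^{-f})^{1/n}>0.
\end{equation}
On the other hand, integration by parts gives
\[
\int_Xe^\chi\Delta\chi\,d\mu=-\int_Xe^\chi\big(|\na\chi|^2+\ip{\na\chi}{\na\log H}\big)d\mu\le\frac14\int_Xe^\chi|\na\log H|^2d\mu.
\]
Hence $\int_X(n+\Delta\chi)d\mu\le C(1+D)$. By \eqref{amgm} and Jensen's inequality,
\[
\frac12S-\int_Xf\,d\mu\le n\log(1+D)+C.
\]
Finally $\int_Xf\,d\mu\le\frac14S+C$, by \eqref{gibbs} with $v=4f$ and Lemma \ref{Lq}.
\end{proof}

\subsection{Estimates along the conjugate heat kernel}\label{s2}

Fix $T'\in[\delta,T)$ and put
\[
m=1+\sup_{X\times[0,T']}|f|,\qquad\Lambda=\sup_{X\times[0,T']}(\Theta+\tr_{\om_0}\om),\qquad L=\log\Lambda.
\]
Then $L\ge1$ and $m\le CL$. Our task is to bound $L$ independently of $T'$.

Let $(x_1,t_1)\in X\times[\delta,T']$ be arbitrary. For $0<s\le\delta$, let $\mu_s=H\om^n_{t_1-s}$ be the conjugate heat kernel based at $(x_1,t_1)$. These are smooth positive probability measures, which solve $\p_s\mu_s=(\Delta H)\om^n_{t_1-s}$ and tend to the Dirac mass at $x_1$ as $s\to0$. For a smooth function $v$, write $E_s[v]=\int_Xv(\cdot,t_1-s)\,d\mu_s$ and $E_0[v]=v(x_1,t_1)$. Then
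\begin{equation}\label{rep}
E_s[v]-E_{s'}[v]=\int_s^{s'}E_r[\Box v]\,dr,\qquad0\le s\le s'\le\delta.
\end{equation}
Apply this first to $u$, using \eqref{barrier}, and then to $G^2$, using $\Box G^2=2G\Box G-2|\na G|^2$. The result is
\begin{equation}\label{budget}
\int_0^\delta E_s\big[\Theta+|\na G|^2\big]\,ds\le C.
\end{equation}
Let $S(s)$ and $D(s)$ be the entropy and Fisher information of $\mu_s$, and let $Y(s)=\int_s^\delta D(r)\,dr$.

\begin{lemma}\label{fisher}
For $0<s\le\delta$ the following hold.

{\rm(a)} $Y(s)\le C(m^2+\log\frac1s)$.

{\rm(b)} There is $s'\in[\frac s2,s]$ with $S(s')\le C(1+\log m+\log\frac1s)$.

{\rm(c)} $\int_0^\delta D(r)^{1/2}dr\le Cm$.
\end{lemma}

\begin{proof}
Since $\log\rho=\log H+f$, we have
\[
S'(s)=\int_X(\log H+f)\,\Delta H\,\om^n=-D(s)-E_s[\ip{\na f}{\na\log H}].
\]
Let $Z(s)=\int_s^\delta E_r[|\na f|^2]\,dr$. Integrating over $[s,\delta]$ and using $S(\delta)\ge0$, we get $Y\le S+(YZ)^{1/2}$, and so
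\begin{equation}\label{YZ}
Y\le2S+Z.
\end{equation}
To estimate $Z$, apply \eqref{rep} to $f^2$. This gives $2Z(s)\le m^2+2\int_s^\delta E_r[f\Box f]\,dr$. By \eqref{boxf} and integration by parts,
\[
E_r[f\Box f]\le E_r\big[\ip{\na f}{\na G}+f\ip{\na\log H}{\na G}+Cm\Theta\big].
\]
The Cauchy-Schwarz inequality and \eqref{budget} now yield $2Z\le Cm^2+CZ^{1/2}+CmY^{1/2}$. Thus $Z\le Cm^2+\frac12Y$, and \eqref{YZ} and Lemma \ref{LS} give
\[
Y\le4S+Cm^2\le16n\log(1+D)+Cm^2.
\]
The function $y=Y+\delta-s$ has $y'=-(1+D)$, so $y\le16n\log(-y')+C_1m^2$. Equivalently, the positive function $z=\exp\big((C_1m^2-y)/16n\big)$ satisfies $z'\ge1/16n$ on $(0,\delta]$. Hence $z(s)\ge s/16n$, which proves (a).

For (b), choose $s'\in[\frac s2,s]$ with $D(s')\le\frac2sY(\frac s2)$, and apply (a) and Lemma \ref{LS}. For (c), apply the Cauchy-Schwarz inequality on dyadic intervals:
\[
\int_0^\delta D^{1/2}dr\le\sum_{j\ge1}\big(2^{-j}\delta\,Y(2^{-j}\delta)\big)^{1/2}\le Cm.\qedhere
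\]
\end{proof}

We need next some control of $\ddb G$ near the pole. Any bound polynomial in $\Lambda$ will do.

\begin{lemma}\label{hess}
We have $\int_0^{\delta/2}E_s[|\ddb G|^2]\,ds\le C\Lambda^4$.
\end{lemma}

\begin{proof}
Put $\sigma=\Box G$, so that $|\sigma|\le K\Lambda$. In a unitary frame, the Bochner formula and \eqref{tw} give
\[
\Box|\na G|^2=2\ip{\na\sigma}{\na G}-|G_{ij}|^2-|G_{i\bar j}|^2+G_{i\bar j}G_{\bar i}G_j+O(\Theta)|\na G|^2.
\]
Following Chen and Cheng \cite{CC}, consider $Q=e^{G/2}|\na G|^2$. We have
\[
e^{-G/2}\Box Q=\Box|\na G|^2+\Big(\frac\sigma2-\frac14|\na G|^2\Big)|\na G|^2-{\rm Re}(G_{ij}G_{\bar i}G_{\bar j})-G_{i\bar j}G_{\bar i}G_j.
\]
The terms $G_{i\bar j}G_{\bar i}G_j$ cancel, and completing a square we obtain
\[
e^{-G/2}\Box Q\le2\ip{\na\sigma}{\na G}-\Big|G_{ij}+\frac12G_iG_j\Big|^2-|\ddb G|^2+C\Lambda|\na G|^2.
\]
The derivative of $\sigma$ is removed by an integration by parts,
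\[
E_s\big[e^{G/2}\ip{\na\sigma}{\na G}\big]=-E_s\Big[e^{G/2}\sigma\Big(\Delta G+\frac12|\na G|^2+\ip{\na\log H}{\na G}\Big)\Big].
\]
With $\Gamma=\sup_{X\times[0,T']}|\na G|$, it follows that
\[
E_s[\Box Q]\le-cE_s[|\ddb G|^2]+C\Lambda^2+C\Lambda E_s[|\na G|^2]+C\Lambda\Gamma D(s)^{1/2}.
\]
By \eqref{budget} there is $s_0\in[\frac\delta2,\delta]$ with $E_{s_0}[Q]\le C$. We integrate over $(0,s_0)$, and use \eqref{rep}, \eqref{budget}, and Lemma \ref{fisher}(c), to get
\begin{equation}\label{Q}
Q(x_1,t_1)+c\int_0^{\delta/2}E_s[|\ddb G|^2]\,ds\le C\Lambda^2+C\Lambda m\Gamma.
\end{equation}
The base point is arbitrary, and $|\na G|\le C$ for $t\le\delta$. Hence $\Gamma^2\le C\Lambda^2+C\Lambda m\Gamma$, that is, $\Gamma\le C\Lambda m$. Since $m\le C\Lambda$, the lemma follows from \eqref{Q}.
\end{proof}

\subsection{The estimate for the metric}\label{s3}

Let $w=\tr_{\om_0}\om$, $V=\log w$, and $B^{i\bar j}=w^{-1}g_0^{i\bar j}$. Note that $|B|\le1$. The third order term which is usually discarded in the Aubin-Yau inequality turns out to control $\na B$.

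\begin{lemma}\label{AY}
We have $\Box V\le-|\na B|^2-B^{i\bar j}G_{i\bar j}+C\Theta$, where $\na B$ denotes the tensor $\na_kB^{i\bar j}$. Consequently
\begin{equation}\label{EV}
E_s[\Box V]\le D(s)^{1/2}E_s[|\na G|^2]^{1/2}+CE_s\big[\Theta+|\na G|^2\big].
\end{equation}
\end{lemma}

\begin{proof}
Let $\Psi^i_{kj}$ be the difference of the connections of $\om$ and $\om_0$. Then $\na_kg_0^{i\bar j}=\Psi^i_{kp}g_0^{p\bar j}$, and $\bar\na\Psi$ is the curvature of $\om_0$ minus that of $\om$. Choose an $\om$-unitary frame at a point in which $B$ is diagonal, with entries $a_j>0$, $\sum a_j=1$. Differentiating $w=g_0^{i\bar j}g_{i\bar j}$ twice, we get
\[
V_k=\sum_ja_j\Psi^j_{kj},\qquad\frac{\Delta w}w=\sum_{i,j,k}a_j|\Psi^i_{kj}|^2-B^{i\bar j}R_{i\bar j}+O(\Theta).
\]
Also $\dot w/w=-B^{i\bar j}R_{i\bar j}-B^{i\bar j}G_{i\bar j}+O(\Theta)$. Hence $\Box V=-W-B^{i\bar j}G_{i\bar j}+O(\Theta)$, where
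\[
W=\sum_{i,j,k}a_j|\Psi^i_{kj}|^2-|\na V|^2=\sum_{i,j,k}a_j|\Psi^i_{kj}-V_k\delta^i_j|^2.
\]
Since $\na_kB^{i\bar j}=a_j(\Psi^i_{kj}-V_k\delta^i_j)$ and $a_j\le1$, we have $|\na B|^2\le W$. This proves the first assertion. Next,
\[
-E_s[B^{i\bar j}G_{i\bar j}]=E_s\big[(\na_iB^{i\bar j}+B^{i\bar j}\p_i\log H)G_{\bar j}\big]\le E_s\Big[|\na B|^2+\frac n4|\na G|^2+|\na\log H|\,|\na G|\Big],
\]
and \eqref{EV} follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
By Lemma \ref{fisher}(b), we can choose
\[
s_*\in\Big[\frac\delta{4\Lambda^4},\frac\delta{2\Lambda^4}\Big]\ \text{ with }S(s_*)\le CL,\qquad s^*\in\Big[\frac\delta2,\delta\Big]\ \text{ with }S(s^*)\le Cm.
\]
Lemma \ref{hess} and the Cauchy-Schwarz inequality give $\int_0^{s_*}E_s[|\ddb G|]\,ds\le C$. Both $|\Box f|$ and $\Box V$ are at most $C(|\ddb G|+\Theta)$. Thus, by \eqref{rep} and \eqref{budget},
\begin{equation}\label{near}
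|f(x_1,t_1)-E_{s_*}[f]|\le C,\qquad V(x_1,t_1)\le E_{s_*}[V]+C.
\end{equation}
Let $q\ge2$. By \eqref{gibbs} with $v=\pm qf$ and Lemma \ref{Lq}, we have $|E_{s_*}[f]|\le S(s_*)/q+C_q$. Taking the supremum over base points, we find
\begin{equation}\label{m}
m\le\frac CqL+C_q,
\end{equation}
where $C$ does not depend on $q$.

To estimate $V$, integrate \eqref{EV} over $[s_*,s^*]$. By \eqref{budget} and Lemma \ref{fisher}(a),
\[
E_{s_*}[V]-E_{s^*}[V]\le CY(s_*)^{1/2}+C\le C(m+L^{1/2}).
\]
Moreover $\int_Xw\,\om_0^n\le nK$ by \eqref{Hu}, so \eqref{gibbs} gives $E_{s^*}[V]\le Cm$. In view of \eqref{near}, $V\le C(m+L^{1/2})$ on $X\times[0,T']$. Since $\tr_\om\om_0\le w^{n-1}e^{-f}$, we conclude from \eqref{m} that
\[
L\le C(m+L^{1/2})\le\frac{C_2}qL+CL^{1/2}+C_q,
\]
with $C_2$ independent of $q$. Fixing $q=2+2C_2$, we obtain a bound for $L$ which does not depend on $T'$.
\end{proof}

\subsection{Estimates for the potentials}

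We return to the $\kappa$-LYZ flow, and take $\delta=\frac12\min(1,T)$. The solution on $[0,\delta]$ is determined by the initial data. Let us say that the potentials are \emph{controlled} on a time interval starting at $0$ if there are smooth functions $u$ and $\tilde F$, differing from $\varphi$ and $F$ by functions of $t$ alone, such that on this interval
\begin{equation}\label{control}
|u|+|\tilde F|+|\dot u-f|\le C,\qquad(\p_t-\kappa\Delta)\tilde F=O(\Theta),\qquad C^{-1}\om_0\le\hat\om_t\le C\om_0.
\end{equation}
In this case \eqref{Hu} holds, and hence so does \eqref{barrier}.

\begin{lemma}\label{finite}
For any $\kappa>0$ and any finite $T_1<T_0$, the potentials are controlled on $[0,\min(T,T_1))$, with $u=\varphi$ and $\tilde F=F$.
\end{lemma}

\begin{proof}
Let $\ell(t)=1+\sup_X|\varphi_t|+\sup_X|F_t|$. The maximum principle applied to \eqref{phi} gives $\sup_X|\varphi_t|\le C\int_0^t\ell$. Using $\tr_\om\om_0\ge ne^{-f/n}$, we also have
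\[
(\p_t-\kappa\Delta)\varphi\ge f+2c\,\tr_\om\om_0-C\ell\ge c\,\Theta-C'\ell.
\]
By \eqref{F}, it follows that $(\p_t-\kappa\Delta)(\pm F-A\varphi)\le C\ell$ for a large constant $A$. So $\sup_X|F_t|\le C\int_0^t\ell$ as well, and Gronwall's inequality bounds $\ell$.
\end{proof}

\begin{lemma}\label{infinite}
Assume \eqref{nec}. Suppose that $\osc_XF_t\le K$ on $[0,T)$, and also that $I(\varphi_t)\le K$ if $\lambda>0$. Then the potentials are controlled on $[0,T)$.
\end{lemma}

\begin{proof}
We first bound $\osc_X\varphi_t$, with a barrier of the type used in \cite{GZ}. Fix $t_0$, and let $v=\varphi_{t_0}-\sup_X\varphi_{t_0}$. There is $\varepsilon>0$, independent of $t_0$, with $\varepsilon\ge2\lambda$ and $\int_Xe^{-2\varepsilon v}\om_0^n\le C$. For $\lambda\le0$ this is the positivity of Tian's invariant \cite{T1}. For $\lambda>0$ it is the uniform Skoda estimate \cite[\S1]{BBEGZ}, which bounds $\int_Xe^{-pv}\om_0^n$ in terms of $p$ and $I(v)$ for every $p>0$. By \cite{Y,K}, there is a K\"ahler potential $\chi$ with $|\chi|\le C$ and $(\om_0+\ddb\chi)^n\ge c\,e^{-\varepsilon v}\om_0^n$.

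Since $\osc_XF\le K$, adding a suitable function of $s$ to $\varphi_{t_0+s}$ produces $\psi_s$ with
\[
\psi_0=v,\qquad|\p_s\psi-f-\lambda\psi|\le C_3.
\]
Let $\beta'=\lambda\beta-\varepsilon$ and $\beta(0)=1$. Then $\beta'\le-\varepsilon/2$ until the time $s_1\le2/\varepsilon$ at which $\beta$ vanishes. Let $\gamma'=\lambda\gamma+A-n\log(1-\beta)$ and $\gamma(0)=0$; the function $\gamma$ is bounded on $[0,s_1]$. Put $\underline\psi=\beta v+(1-\beta)\chi-\gamma$. For $0<s\le s_1$ and $A$ large,
\[
\log\frac{(\om_0+\ddb\underline\psi)^n}{\om_0^n}\ge n\log(1-\beta)-\varepsilon v-C\ge\p_s\underline\psi-\lambda\underline\psi+C_3.
\]
If $t_0+s_1<T$, the maximum principle gives $\underline\psi\le\psi\le C$ on $[0,s_1]$, and so $\osc_X\varphi_{t_0+s_1}\le C$. Times $t\le s_1$ are covered by Lemma \ref{finite}.

It remains to adjust the constants. Let a bar denote the average with respect to $\om_0^n$, and set $u_1=\varphi-\int_0^t(\lambda\bar\varphi-\bar F)\,dt'$. Then $|\dot u_1-f|\le C$. By the maximum principle, $\max_Xu_1$ and $-\min_Xu_1$ increase at most at a bounded rate. As $\osc_Xu_1\le C$, the average $\bar u_1$ varies by a bounded amount on each unit time interval. Interpolating between its values at the integers gives a smooth function $a(t)$ with $|a-\bar u_1|+|\dot a|\le C$, and we take $u=u_1-a$. Now \eqref{barrier} and \eqref{F} give $(\p_t-\kappa\Delta)(\pm F-Au)\le C$ for $A$ large. Hence $\bar F$ also varies by a bounded amount on each unit interval, and the same construction yields $\tilde F$.
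\end{proof}

\begin{lemma}\label{metric}
Suppose that the potentials are controlled on $[0,T)$.

{\rm(a)} If $\kappa\neq1$, then $|f|\le C$.

{\rm(b)} If \eqref{alt} holds, then $C^{-1}\om_0\le\om_t\le C\om_0$.
\end{lemma}

\begin{proof}
(a) The trace of \eqref{flow1} is $\Box f=-\Delta F+O(\Theta)$. We use the combination $\Phi=f+\tilde F/(\kappa-1)$, which is essentially the one found in \cite{FGP}. It satisfies $\Box\Phi=O(\Theta)$. By \eqref{barrier}, $\Box(\pm\Phi-Au)\le C-|f|$ for $A$ large. At a maximum point of $\pm\Phi-Au$ on $X\times[0,T']$, $T'<T$, we therefore have either $t=0$ or $|f|\le C$. This bounds $\Phi$, and hence $f$.

(b) If $n=1$ and $\kappa\neq1$, this is (a). In the other cases, let $d>0$ and use the time variable $t'=d\cdot t$. Then \eqref{flow1} takes the form \eqref{tw}, with $\lambda/d$ in place of $\lambda$ and
\[
\theta=\frac{(d-1)\Ric(\om_0)+\alpha_0}d,\qquad G=\frac{(d-1)f+\tilde F}d.
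\]
Since $\Delta f=-R+O(\Theta)$ and $\Delta F=-\tau+O(\Theta)$, we find
\begin{equation}\label{defect}
d^2(\p_{t'}-\Delta)G=(d-1)^2R+(2d-1-\kappa)\tau+O(\Theta).
\end{equation}
If $\kappa=1$, or if $\tau$ is bounded, take $d=1$. If $\kappa\ne1$ and $R$ is bounded, take $d=(1+\kappa)/2$, and recall that $f$ is bounded by (a). In each case \eqref{HG} and \eqref{Hu} hold, and Proposition \ref{key} applies.
\end{proof}

\subsection{Higher order derivatives}

\begin{lemma}\label{higher}
Let $\kappa>0$, and assume either $T<T_0$ or \eqref{nec}. If $K^{-1}\om_0\le\om_t\le K\om_0$ on $[0,T)$, then \eqref{all} holds on $[0,T)$.
\end{lemma}

\begin{proof}
In holomorphic coordinates, \eqref{F} is a uniformly parabolic linear equation in non-divergence form with bounded right hand side. By the Harnack inequality of Krylov and Safonov \cite{KS}, applied along chains of coordinate balls, nonnegative solutions of $\p_tv=\kappa\Delta v$ on $X\times[t,t+1]$ satisfy $\sup_Xv_{t+1/2}\le C\inf_Xv_{t+1}$. Hence the oscillation of any solution contracts by a fixed factor $\eta<1$ in unit time. On $[t,t+1]$, the function $F$ stays within a bounded distance of the solution with initial value $F_t$. Thus $\osc_XF_{t+1}\le\eta\osc_XF_t+C$, and $\osc_XF_t$ is bounded. So is $\osc_X\varphi_t$, because $\Delta_{\om_0}\varphi$ is bounded.

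Consider an interval $[t_1-\delta,t_1]\subset[0,T)$. The system \eqref{phi}, \eqref{F} is unchanged if we subtract a constant $a_1$ from $F$ and a solution of $\dot a_2=\lambda a_2-a_1$ from $\varphi$. We may therefore assume that $\varphi$ and $F$ are bounded at time $t_1-\delta$, and then on the whole interval by the maximum principle. All the estimates below are interior ones. By \cite{KS}, $F$ is bounded in a parabolic H\"older space. The same is true of $\varphi$, since $\dot\varphi$ and $\Delta_{\om_0}\varphi$ are bounded. Adding to $\varphi$ a local potential of $\hat\om_t$, we get a bounded function $v$ with
\[
\p_tv=\log\det(v_{i\bar j})+k,\qquad C_4^{-1}\le(v_{i\bar j})\le C_4,
\]
where $k$ is bounded in a H\"older space. As in \cite{Wy,Chu}, we pass to a real equation. The term $\log\det(v_{i\bar j})$ equals
\[
\inf\big\{\tr\big(A^{-1}(v_{i\bar j})\big)+\log\det A-n\ :\ A\text{ Hermitian},\ C_4^{-1}\le A\le C_4\big\},
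\]
and this expression is a concave, uniformly elliptic function of the real Hessian of $v$. For such equations, the parabolic Evans-Krylov and Schauder estimates of \cite{W} bound $v$ in $C^{2+\gamma,1+\gamma/2}$, for some $\gamma>0$, in terms of $\sup|v|$ and the H\"older norm of $k$.

The coefficients of \eqref{F} are now H\"older continuous, so the linear Schauder estimates bound $F$ in $C^{2+\gamma,1+\gamma/2}$. Differentiating \eqref{phi} and \eqref{F} alternately, and applying these estimates each time, we bound all derivatives at time $t_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Suppose that $T<T_0$. The metrics $\om_t$ cannot be uniformly equivalent to $\om_0$ on $[0,T)$. Indeed, Lemma \ref{higher} would then give a smooth limit $(\om_T,\alpha_T)$ with $\om_T>0$, from which the flow could be continued. On the other hand, the potentials are controlled on $[0,T)$, by Lemma \ref{finite} with $T_1=T$. By Lemma \ref{metric}(b), we must have $\kappa\ne1$ and $n\ge2$, and both $\tau$ and $R$ must be unbounded. In particular (a) is proved. By Lemma \ref{metric}(a), $f$ is bounded. A bound on either $\tr_{\om_0}\om$ or $\tr_\om\om_0$ would then make the metrics uniformly equivalent, and this completes the proof of (b).
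\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Lemmas \ref{infinite} and \ref{metric}, (ii) implies (i) with a different constant. By Lemma \ref{higher}, (i) implies \eqref{all} on $[0,T)$, and this forces $T=\infty$.
\end{proof}

We note that \eqref{defect} shows exactly where $\kappa=1$ enters: it is the only value for which a choice of $d$ removes both $R$ and $\tau$. We do not know whether the situation described in Theorem \ref{thm1}(b) can occur.

\section{Convergence on Riemann Surfaces}

In \cite[Theorem 2]{FGP}, convergence is proved on surfaces of genus at least two when $\alpha_0>0$, $R(\om_0)<0$, and $\kappa$ is large in terms of the data. With Theorem \ref{thm2}, the last two conditions are no longer needed.

\begin{theorem}\label{thm3}
Let $X$ be a compact Riemann surface of genus at least one. Assume \eqref{nec} and $\alpha_0>0$. Then, for every $\kappa>0$, the flow converges in $C^\infty$ to $(\om_\infty,b\,\om_\infty)$, where $\om_\infty$ is the metric of constant curvature in $[\om_0]$.
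\end{theorem}

\begin{proof}
The flow exists for all time by Theorem \ref{thm1}. We have $\dot f=-R+\lambda+\tau$ and $\dot\tau=\kappa\Delta\tau-\tau\dot f$, so $\tau$ stays positive. Up to a constant, the Liouville-Entropy functional of \cite[\S3.2]{FGP} is
\[
\mathcal E=\int_X\Big(\frac12|\na f|^2_{\om_0}+R(\om_0)f\Big)\om_0+\int_X\tau\log\tau\ \om,
\]
and it satisfies
\[
\frac{d\mathcal E}{dt}=-\int_X\Big(\dot f^2+\kappa\frac{|\na\tau|^2}\tau\Big)\om.
\]
Now $\int_XR(\om_0)\om_0\le0$, and $\bar f\le0$ by Jensen's inequality. The Poincar\'e inequality then gives $\int_XR(\om_0)f\,\om_0\ge-C\|\na f\|_{L^2(\om_0)}$. Hence $\mathcal E$ is bounded below, and $\|\na f\|_{L^2(\om_0)}$ and $\int_X\tau\log\tau\,\om$ are bounded above. By Trudinger's inequality, $e^f\le e^{f-\bar f}$ is bounded in $L^2(\om_0)$. Since $\Delta_{\om_0}\varphi=e^f-1$, this bounds $\osc_X\varphi$.

Let $\mathcal G_x$ be the Green's function of $\om_0$ with pole $x$. Its singularity is logarithmic, so for a small $\varepsilon>0$, Young's inequality gives
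\[
\varepsilon\int_X|\mathcal G_x|\,\alpha\le\int_Xe^{\varepsilon|\mathcal G_x|}e^f\om_0+\int_X\tau\log\tau\ \om\le C.
\]
As $\ddb F=\alpha_0-\alpha$, Green's formula bounds $\osc_XF$. Thus \eqref{all} holds by Theorem \ref{thm2}(ii).

The function $\int_X(\dot f^2+|\na\tau|^2)\om$ is now integrable in $t$ and has bounded derivative, so it tends to $0$. Every $C^\infty$ limit point of the flow therefore has $\tau=b$ and $R=\lambda+b$. In positive genus there is only one metric of constant curvature in $[\om_0]$, so the flow converges.
\end{proof}

\section{Convergence in Higher Dimensions}

Assume \eqref{nec}. Let $\nu$ be the twisted K-energy on $[\om_0]$, defined by $\nu(\om_0)=0$ and $\frac d{dt}\nu=-\int_X\dot\varphi\,(R-n\lambda-\tr_\om\alpha_0)\,\om^n$ along any path. It is shown in \cite[\S4.1]{FGP} that, along the flow,
\begin{equation}\label{M}
M=\nu(\om)-\int_XF\om^n\qquad\text{satisfies}\qquad\frac{dM}{dt}=-\int_X|\na\dot\varphi|^2\om^n.
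\end{equation}
This holds for every $\kappa$, as it uses only $\int_X\dot F\om^n=0$ and $\Delta\dot\varphi=-R+n\lambda+\tau$.

\begin{theorem}\label{thm4}
Assume \eqref{nec}.

{\rm(a)} Suppose that {\rm(i)} or {\rm(ii)} of Theorem \ref{thm2} holds and that $M$ is bounded below. Then every sequence $t_j\to\infty$ has a subsequence along which $(\om,\alpha)$ converges in $C^\infty$ to a stationary point. If $[\om_0]$ contains at most one metric of constant scalar curvature, the flow converges.

{\rm(b)} Let $\kappa=1$ and let $\alpha_0$ be exact, so that $2\pi c_1(X)=\lambda[\om_0]$. If $\lambda>0$, suppose that $X$ has a K\"ahler-Einstein metric and no nonzero holomorphic vector fields. Then the flow converges in $C^\infty$ to $(\om_{KE},0)$, where $\om_{KE}$ is the K\"ahler-Einstein metric in $[\om_0]$.
\end{theorem}

\begin{proof}
(a) By Theorem \ref{thm2} and the flow equations, all space and time derivatives of $\om$ and $\alpha$ are bounded. By \eqref{M}, $\int_X|\na\dot\varphi|^2\om^n$ is integrable in $t$. It has bounded derivative, so it tends to $0$. By interpolation, $\p_t\om=\ddb\dot\varphi$ and $\p_t^2\om$ tend to $0$ in $C^\infty$. Differentiating \eqref{flow1} in $t$, we see that $\p_t\alpha\to0$ as well. Hence every limit point is stationary. At a stationary point $\alpha=\Ric(\om)-\lambda\om$ is determined by $\om$, which gives the last assertion.

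(b) Write $\alpha_0=\ddb v_0$. Then $b=0$ and $\Box(F-v_0)=0$, so $|F|\le C$ for all time. If $\lambda\le0$, condition (ii) of Theorem \ref{thm2} already holds. If $\lambda>0$, note that $\nu$ differs from the Mabuchi K-energy by the bounded term $\int_Xv_0(\om^n-\om_0^n)$. By \eqref{M}, the K-energy is bounded above along the flow. Under our hypotheses it is proper, by Tian's theorem \cite{T2}. So $I(\varphi_t)\le C$, and again (ii) holds.

In both cases \eqref{all} bounds $\nu$, and hence $M$, so that (a) applies. The form $\alpha$ at any limit point is exact and has constant trace, and so it vanishes. The limit metric then satisfies $\Ric(\om)=\lambda\om$. It is unique in $[\om_0]$, by Calabi's theorem if $\lambda\le0$ and by \cite{BM} if $\lambda>0$.
\end{proof}

\end{document}
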